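\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

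\title{Morphisms between curves and rational points in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of de Franchis, a curve of genus $g$ has only finitely many separable morphisms to a fixed curve of genus at least $2$.
We show that in every positive characteristic their number can be as large as $g^{c\log g}$, so that it has no polynomial bound in $g$.
We also construct non-isotrivial curves of fixed genus over $\overline{\F}_p(t)$ whose number of rational points has no polynomial bound in the Mordell--Weil rank.
Both results come from counting factorisations of self-adjoint additive polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field, and let $Z$ be a curve of genus at least $2$. The theorem of de Franchis says that there are only finitely many non-constant separable morphisms $X\to Z$. Effective versions go back to Howard and Sommese \cite{HS83} and to Kani \cite{Kan86}, whose bound has the shape $\exp(O(g^2))$ and holds in every characteristic. Over $\bC$, bounds of the shape $\exp(O(g\log g))$ were obtained in \cite{Tan99,NP07} and recently improved in \cite{Tan26}.

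Much less is known in the other direction. Kani showed that no polynomial bound in $g$ is possible if one counts morphisms to all targets $Z$ together. Whether there is a polynomial bound when the target is \emph{fixed} has remained open; see \cite{Hei05,NP07} for discussions of the problem over $\bC$. Composing a given morphism with automorphisms of $X$ cannot decide it, since $\#\Aut(X)=O(g^4)$ in every characteristic \cite{Sti73}.

We answer this question negatively in every positive characteristic. Throughout the paper, $p$ is a prime, $k=\overline{\F}_p$, and $q\geq3$ is a power of $p$. Our basic target is the Hermitian curve
\[
Y\colon\ y^q-y=x^{q+1},
\]
of genus $q(q-1)/2$. We write $N_Z(g)$ for the largest number of non-constant separable morphisms to $Z$ from a curve of genus $g$ over $k$.

\begin{ithm}[cf.\ \S\ref{ss:count}]\label{ithm:maps}
For every $n\geq1$, the curve $X_n\colon y^q-y=t^{q^{2n+1}+1}$, of genus $q^{2n+1}(q-1)/2$, has at least
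\[
(q^3+1)(q^5+1)\cdots(q^{2n+1}+1)
\]
Galois morphisms to $Y$, no two of which differ by an automorphism of $Y$. If $Z$ has genus at least $2$ and is the image of $Y$ under a separable morphism, then
\[
N_Z(g)\geq g^{(1/4-o(1))\log_qg}\qquad\text{as $g\to\infty$.}
\]
\end{ithm}

\noindent For Galois morphisms, this growth is optimal up to the constant in the exponent (Proposition~\ref{prop:upper}). A version of the construction also works over a fixed finite field, with an exponent that grows with the field.

\begin{ithm}[cf.\ \S\ref{sec:finite}]\label{ithm:finite}
Fix $m\geq1$. There are curves over $\F_q$ of arbitrarily large genus $g$ having at least $g^{m/2-o(1)}$ non-constant separable morphisms to $Y$ defined over $\F_{q^{4m}}$.
\end{ithm}

A morphism $X\to Z$ is a point of the constant curve $Z$ over the function field of $X$, and there is a parallel question for curves with varying moduli. If $C$ is a curve of genus at least $2$ over a function field $K$ of characteristic $p$, not defined over $K^p$, then Buium and Voloch \cite{BV96} bound $\#C(K)$ by a constant multiple of $p^r$. Here $r$ is the Mordell--Weil rank, and the constant depends only on $p$ and the genus. Concei\c c\~ao, Ulmer and Voloch \cite{CUV12} showed that $\#C(\F_p(t))$ is unbounded among non-isotrivial curves of a fixed genus. The number of points that they exhibit is, however, polynomially bounded in the degree of the coefficients. We obtain many more.

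\begin{ithm}[cf.\ \S\ref{sec:points}]\label{ithm:points}
Let $m\geq1$, let $\delta\geq3$ be odd, and put $d=2q^{8m\delta+4m+8}$. There is a smooth projective geometrically integral curve $C/\F_q(t)$ of genus $q^2(q-1)/2$ such that:
\begin{enumerate}[(a)]
\item $C$ is non-isotrivial, and $C_{k(t)}$ is not defined over $k(t)^p$;
\item $C$ has affine equations whose coefficients are polynomials in $t$ of degree at most $d$, and $\rk\Jac(C)(k(t))\leq d$;
\item $\#C(\F_{q^{4m}}(t))\geq(q^{2\delta}-2)^{m^2}$.
\end{enumerate}
\end{ithm}

\begin{icor}[cf.\ \S\ref{ss:rank}]\label{icor:rank}
Among non-isotrivial curves of genus $q^2(q-1)/2$ over $k(t)$, the number of rational points is not bounded by any polynomial in the Mordell--Weil rank. More precisely, for arbitrarily large $d$ there is such a curve of rank at most $d$ with at least $d^{(\log_qd)/160}$ rational points. Over the fixed global field $\F_{q^{4m}}(t)$, there are such curves of rank at most $d$ with at least $d^{m/4-o(1)}$ rational points.
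\end{icor}

The central object in our proofs is the ring of additive polynomials, with the adjoint introduced by Ore \cite{Ore33}. The pairing between the kernel of an additive polynomial and the kernel of its adjoint is due to Poonen \cite{Poo96} and Elkies \cite{Elk99}. The closest earlier work is that of van der Geer and van der Vlugt \cite{GV92}, developed further in \cite{BHM+16}. They found extraspecial groups acting on the curves $y^p-y=tA(t)$, with $A$ additive, and used quotients by abelian subgroups to decompose the Jacobians. The morphisms in Theorem~\ref{ithm:maps} are quotients of this kind. What we add for that theorem is to arrange that the quotient is always the same curve of genus at least $2$, and to count; for $p\geq5$ a superpolynomial count can also be extracted from their description, see \S\ref{ss:hyperelliptic}. Twists of supersingular elliptic curves by similar Artin--Schreier curves underlie the Mordell--Weil lattices of \cite{Elk94}, and the existence of morphisms between the curves $y^p-y=t^{p^n+1}$ is studied in \cite{BLM26}.

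Theorem~\ref{ithm:points} needs a further idea, since these quotients only give points on isotrivial curves. Write $\varphi$ for the $q$-power map and $J=\varphi+\varphi^{-1}$. The whole argument has four steps.
\begin{enumerate}
\item Turn a factorisation $H=u^*Ju$ into a morphism to $Y$ from a curve that depends only on $H$.
\item Produce such factorisations from isotropic subspaces of $\ker H$.
\item Take $H$ to be a central multiple of $J$ over a finite field. The elements $u$ are then similitudes of $J$, and can be multiplied with one another.
\item Conjugate a power of $\varphi$ by these similitudes. The conjugates satisfy one quadratic and one linear identity, and the two resulting Artin--Schreier equations cut out a non-isotrivial curve.
\end{enumerate}

Our method depends on wild ramification, and we do not settle the question in characteristic zero. Nor do we determine the true order of $N_Z(g)$ in characteristic $p$, or treat targets whose Jacobian is not supersingular.

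\smallskip

Section~\ref{sec:additive} develops what we need about additive polynomials. We prove Theorem~\ref{ithm:maps} in Section~\ref{sec:maps} and Theorem~\ref{ithm:finite} in Section~\ref{sec:finite}. The non-isotrivial curves are constructed in Section~\ref{sec:points}, and Section~\ref{sec:examples} gives some explicit examples.

\section{Additive polynomials, adjoints, and pairings}\label{sec:additive}

For a field $F$ with $\F_q\subseteq F\subseteq k$, let
\[
R_F=\bigoplus_{i\in\Z}F\varphi^i,\qquad\varphi a=a^q\varphi,
\]
be the ring of twisted Laurent polynomials, and put $R=R_k$. This ring has no zero divisors. It acts on every perfect $F$-algebra, with $A=\sum a_i\varphi^i$ acting by $A(t)=\sum a_it^{q^i}$.

\begin{definition}
Let $A=\sum a_i\varphi^i\in R$.
\begin{itemize}
\item The \emph{adjoint} of $A$ is $A^*=\sum\varphi^{-i}a_i$. We call $A$ \emph{self-adjoint} if $A^*=A$.
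\item We call $A$ \emph{even} (resp.\ \emph{odd}) if all exponents occurring in it are even (resp.\ odd).
\item If $A\neq0$, its \emph{width} $\wdt(A)$ is the difference between its largest and smallest exponents. We call $A$ a \emph{separable polynomial} if its smallest exponent is $0$.
\end{itemize}
\end{definition}

We have $(AB)^*=B^*A^*$ and $A^{**}=A$, and taking adjoints preserves width and parity. Width is additive in products. The kernel of a non-zero $A$ on $k$, written $\ker A$, is an $\F_q$-vector space of dimension $\wdt(A)$. The element $J=\varphi+\varphi^{-1}$ is odd and self-adjoint.

If $W\subset k$ is a finite $\F_q$-subspace, then $\prod_{w\in W}(t-w)=L_W(t)$ for a separable polynomial $L_W\in R$ with kernel $W$. If $W$ is an $\F_{q^2}$-subspace, then $L_W$ is even. If $W$ is stable under the Galois group of $k/F$, then $L_W\in R_F$.

\begin{lemma}\label{lem:division}
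Let $A,L\in R_F$, with $L\neq0$ and $\ker L\subseteq\ker A$. Then $A=BL$ for a unique $B\in R_F$.
\end{lemma}
\begin{proof}
After multiplying on the left by powers of $\varphi$, we may assume that $A$ is a polynomial in $\varphi$ and that $L$ is a separable polynomial. Right division gives $A=BL+A'$ with $A'$ of degree less than $\wdt(L)$ in $\varphi$. Since $A'$ vanishes on $\ker L$, it is zero. Uniqueness holds because $R$ has no zero divisors.
\end{proof}

\subsection{The pairing on kernels}

We recall the pairing of \cite{Poo96,Elk99}, with proofs. Write $\wp(a)=a^q-a$. For $A\in R$ there is a unique $\langle a,b\rangle_A\in k[a^{1/p^\infty},b^{1/p^\infty}]$ without constant term such that
\begin{equation}\label{eq:lagrange}
\wp\bigl(\langle a,b\rangle_A\bigr)=a\cdot A(b)-A^*(a)\cdot b.
\end{equation}
Indeed, for $A=c\varphi^i$ the right-hand side is $\xi^{q^i}-\xi$ with $\xi=(ca)^{q^{-i}}b$, and this is $\wp$ of a telescoping sum of terms $\pm\xi^{q^j}$. The general case follows by addition. Uniqueness holds because the kernel of $\wp$ is $\F_q$. The construction shows that $\langle a,b\rangle_A$ is a linear combination of monomials $a^{q^i}b^{q^j}$, so it is $\F_q$-bilinear.

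\begin{lemma}\label{lem:pairing}
Let $A,B,H\in R$ be non-zero, with $H$ self-adjoint.
\begin{enumerate}[(a)]
\item We have $\langle a,b\rangle_{AB}=\langle a,B(b)\rangle_A+\langle A^*(a),b\rangle_B$.
\item The pairing $\langle\cdot,\cdot\rangle_A\colon\ker A^*\times\ker A\to\F_q$ is perfect.
\item The pairing $\langle\cdot,\cdot\rangle_H$ on $\ker H$ is alternating.
\item If $H$ is odd, then $\langle\lambda a,b\rangle_H=\langle a,\lambda^qb\rangle_H$ for all $\lambda\in\F_{q^2}$.
\item If $H\in R_{\F_q}$, then $\varphi$ preserves $\ker H$ and the pairing on it.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (d), the two sides have no constant term and have the same image under $\wp$, so they are equal. The same argument gives $\langle a,a\rangle_H=0$, which is (c). For $H\in R_{\F_q}$ it gives $\langle a^q,b^q\rangle_H=\langle a,b\rangle_H^q$. By \eqref{eq:lagrange} the pairings on kernels take values in $\F_q$, so (e) follows.

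For (b), fix a non-zero $b\in\ker A$, and let $A'\in R$ be defined by $A'(a)=\langle a,b\rangle_A$. Equation~\eqref{eq:lagrange} says that $(\varphi-1)A'=-bA^*$. Hence $A'$ is non-zero of width $\wdt(A)-1$, and cannot vanish on all of $\ker A^*$. As the two kernels have the same dimension, the pairing is perfect.
\end{proof}

\subsection{Isotropic subspaces and factorisations}

For self-adjoint $H$, we call a subspace of $\ker H$ \emph{isotropic} if $\langle\cdot,\cdot\rangle_H$ vanishes identically on it.

\begin{proposition}\label{prop:factor}
Let $H\in R$ be non-zero and self-adjoint, and let $W\subseteq\ker H$ be an isotropic $\F_q$-subspace. Then $H=L_W^*H'L_W$ for a self-adjoint $H'\in R$.
\end{proposition}
\begin{proof}
Put $L=L_W$. By Lemma~\ref{lem:division} we can write $H=BL$, and then also $H=L^*B^*$. Let $a\in W$. Then $B^*(a)\in\ker L^*$, and for every $b\in W$ Lemma~\ref{lem:pairing}(a) gives
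\[
0=\langle a,b\rangle_H=\langle a,L(b)\rangle_B+\langle B^*(a),b\rangle_L=\langle B^*(a),b\rangle_L.
\]
So $B^*(a)=0$ by Lemma~\ref{lem:pairing}(b). Applying Lemma~\ref{lem:division} again, we get $B^*=H'L$, whence $H=L^*H'L$. Taking adjoints and cancelling shows that $H'$ is self-adjoint.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $H\in R$ be non-zero, odd and self-adjoint. Let $W\subseteq\ker H$ be an isotropic $\F_{q^2}$-subspace with $\wdt(H)=2\dim_{\F_q}W+2$. Then there is $c\in k^\times$ such that the even separable polynomial $u=cL_W$ satisfies $u^*Ju=H$.
\end{corollary}
\begin{proof}
Since $L_W$ is even, the element $H'$ of Proposition~\ref{prop:factor} is odd. It is self-adjoint of width $2$, so $H'=a\varphi+\varphi^{-1}a$ for some $a\in k^\times$. If $c^{q+1}=a$, then $H'=cJc$.
\end{proof}

\subsection{Artin--Schreier classes}

To an odd self-adjoint element $H=\sum h_i\varphi^i$ we attach the polynomial
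\[
f_H(t)=\sum_{i>0}h_it^{q^i+1}.
\]
Let $\calA=F[t^{1/p^\infty}]$, and write $a\equiv b$ if $a-b\in\wp(\calA)$. We have $a^{q^i}\equiv a$ for all $i\in\Z$, and hence
\begin{equation}\label{eq:parts}
A(a)\cdot b\equiv a\cdot A^*(b)\qquad\text{for $a,b\in\calA$ and $A\in R_F$.}
\end{equation}

\begin{lemma}\label{lem:classes}
\hfill
\begin{enumerate}[(a)]
\item If $B\in R_F$ is odd, then $t\cdot B(t)\equiv f_{B+B^*}(t)$.
\item If $u\in R_F$ is even, then $u(t)^{q+1}\equiv f_{u^*Ju}(t)$.
\item We have $\wp(\calA)\cap F[t]=\wp(F[t])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $B=\sum b_i\varphi^i$. For $i>0$ we have $b_{-i}t^{1+q^{-i}}\equiv b_{-i}^{q^i}t^{q^i+1}$, and the coefficient of $\varphi^i$ in $B+B^*$ is $b_i+b_{-i}^{q^i}$. Since $b_0=0$, this proves (a). By \eqref{eq:parts},
\[
u(t)^{q+1}=u(t)\cdot(\varphi u)(t)\equiv t\cdot(u^*\varphi u)(t),
\]
so (b) is the case $B=u^*\varphi u$ of (a). Finally, if $a\in\calA$ and $\wp(a)\in F[t]$, then $a^{q^j}-a\in F[t]$ for all $j\geq0$. For large $j$ we have $a^{q^j}\in F[t]$, so $a\in F[t]$.
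\end{proof}

\section{Morphisms to the Hermitian curve}\label{sec:maps}

We use the following standard fact \cite[Proposition~6.4.1]{Sti09}. If $f$ is a polynomial of degree $e$ prime to $p$, then $y^q-y=f(t)$ defines a geometrically integral curve of genus $(q-1)(e-1)/2$. It has a single point at infinity, where $t$ and $y$ have poles of orders $q$ and $e$.

For a non-zero odd self-adjoint $H\in R$, let $X_H$ be the smooth projective curve with affine equation $y^q-y=f_H(t)$. Its genus is $q^{\wdt(H)/2}(q-1)/2$, and $X_J=Y$.

\begin{proposition}\label{prop:morphism}
Let $u\in R_F$ be an even separable polynomial, and let $H=u^*Ju$. Then there is a morphism $\pi_u\colon X_H\to Y$ over $F$ with $\pi_u^*x=u(t)$. Over $k$ it is Galois of degree $q^{\wdt(u)}$, and the subfield $\pi_u^*k(Y)\subseteq k(X_H)$ determines $\ker u$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:classes} there is $\xi\in F[t]$ with $\wp(\xi)=u(t)^{q+1}-f_H(t)$. We set
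\[
\pi_u(t,y)=(u(t),\,y+\xi(t)).
\]
The fields $k(X_H)$ and $\pi_u^*k(Y)$ have degrees $q^{\wdt(u)+1}$ and $q$ over $k(u(t))$, which gives the degree of $\pi_u$. The field $k(X_H)$ is generated over $\pi_u^*k(Y)$ by $t$. Comparing degrees, the conjugates of $t$ are exactly the $q^{\wdt(u)}$ distinct elements $t+w$ with $w\in\ker u$. So the extension is Galois, and it determines $\ker u$.
\end{proof}

\subsection{Counting the morphisms}\label{ss:count}

\begin{proof}[Proof of Theorem~\ref{ithm:maps}]
Take $H=\varphi^{2n+1}+\varphi^{-2n-1}$, so that $X_H=X_n$. As $H$ is odd, $V=\ker H$ is an $\F_{q^2}$-vector space, of dimension $2n+1$. Define $\beta\colon V\times V\to\F_{q^2}$ by
\[
\Tr_{\F_{q^2}/\F_q}\bigl(\lambda\beta(a,b)\bigr)=\langle\lambda a,b\rangle_H\qquad\text{for all $\lambda\in\F_{q^2}$.}
\]
Then $\beta$ is $\F_{q^2}$-linear in $a$. By Lemma~\ref{lem:pairing} it is non-degenerate and satisfies $\beta(b,a)=-\beta(a,b)^q$. So $\iota\beta$ is a non-degenerate Hermitian form, for any $\iota\in\F_{q^2}^\times$ with $\iota^q=-\iota$. A non-degenerate Hermitian space of dimension $2n+1$ over $\F_{q^2}$ has exactly $\prod_{i=1}^n(q^{2i+1}+1)$ totally isotropic subspaces of dimension $n$ \cite[\S9.4]{BCN89}. Each of them satisfies the hypotheses of Corollary~\ref{cor:factor}. By Proposition~\ref{prop:morphism} they give Galois morphisms $X_n\to Y$ corresponding to distinct subfields of $k(X_n)$. This proves the first assertion.

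For the second, write $g_n$ for the genus of $X_n$. Given a large $g$, let $n$ be maximal with $4g_n\leq g$, so that $\log_qg=2n+O(1)$. Put $e=g-2g_n+1$, which exceeds $2g_n$. If $p$ is odd, let $X\to X_n$ be a double cover branched at $2e$ distinct points. If $p=2$, Riemann--Roch provides a function $\psi$ on $X_n$ with exactly $e$ poles, all simple, and we let $X$ be the cover $w^2+w=\psi$. In both cases $X\to X_n$ is separable and $X$ has genus $2g_n-1+e=g$.

Thus $X$ has more than $q^{n^2}$ non-constant separable morphisms to $Y$. At most $\deg(Y\to Z)$ of them can induce the same morphism to $Z$. Since $q^{n^2}=g^{(1/4-o(1))\log_qg}$, the theorem follows.
\end{proof}

\subsection{An upper bound for Galois morphisms}

Up to automorphisms of the target, a Galois morphism from $X$ is given by a subgroup of $\Aut(X)$. The following bound therefore shows that the curves $X_n$ have the largest possible order of growth, on a logarithmic scale.

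\begin{proposition}\label{prop:upper}
A curve $X/k$ of genus $g\geq2$ has at most $(75g^4)^{\log_2g}$ subgroups $\Gamma\subseteq\Aut(X)$ such that $X/\Gamma$ has genus at least $2$.
\end{proposition}
\begin{proof}
By \cite{Sti73}, we have $\#\Aut(X)\leq16g^4$ unless $X$ is a Hermitian curve. In that case $g=Q(Q-1)/2$ for a power $Q\geq3$ of $p$, and $\#\Aut(X)=Q^3(Q^3+1)(Q^2-1)\leq75g^4$. Riemann--Hurwitz gives $\#\Gamma\leq g-1$, so $\Gamma$ is generated by at most $\log_2g$ elements.
\end{proof}

\section{Similitudes over finite fields}\label{sec:finite}

For this section and the next, fix $m\geq1$ and an odd integer $\delta\geq3$, and put
\[
F=\F_{q^{4m}},\qquad S=\varphi^{2m},\qquad T=S^2.
\]
The centraliser of $T$ in $R$ is $R_F$, and $\F_q[T^{\pm1}]$ is central in $R_F$.

Choose a monic irreducible polynomial $P$ of degree $\delta$ over $\F_q$. It has an odd number of roots, none equal to $\pm1$, so its set of roots is not stable under inversion. Hence $P(T)$, $P(T^{-1})$ and $T-1$ are pairwise coprime in $\F_q[T^{\pm1}]$. Put
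\[
h=P(T)P(T^{-1}),\qquad H=hJ.
\]
Then $H$ is odd and self-adjoint, of width $8m\delta+2$, with coefficients in $\F_q$. Consider the $\F_{q^2}$-vector spaces
\[
V_+=\ker P(T),\qquad V_-=\ker P(T^{-1}),\qquad V_0=\ker J.
\]
On $V_0$ we have $\varphi^2=-1$, so $T=1$ there and $V_0\subset F$. Coprimality and a dimension count give $\ker h=V_+\oplus V_-$ and $\ker H=V_+\oplus V_-\oplus V_0$.

By Lemma~\ref{lem:pairing}(e), we have $\langle P(T)a,b\rangle_H=\langle a,P(T^{-1})b\rangle_H$ on $\ker H$. So $V_+$ is orthogonal to the image of $P(T^{-1})$ on $\ker H$, which is $V_+\oplus V_0$. Likewise $V_-$ is orthogonal to $V_-\oplus V_0$. It follows that $V_+$ and $V_-$ are isotropic and are paired perfectly with each other.

Since $\delta$ is odd, $E=\F_{q^2}[T]/(P)$ is a field, with $q^{2\delta}$ elements. The space $V_+$ is an $E$-vector space of dimension $2m$. For an $E$-subspace $U\subseteq V_+$, we write $U^\perp$ for its annihilator in $V_-$.

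\begin{proposition}\label{prop:similitude}
For every $E$-subspace $U\subseteq V_+$ there is an even separable polynomial $u\in R_F$ with
\[
\ker u=U\oplus U^\perp\qquad\text{and}\qquad u^*Ju=hJ.
\]
\end{proposition}
\begin{proof}
The space $W=U\oplus U^\perp$ is isotropic and has $\F_q$-dimension $4m\delta$. By Lemma~\ref{lem:pairing}(d),(e) it is stable under $\F_{q^2}$ and $T$. In particular $L=L_W$ lies in $R_F$. Corollary~\ref{cor:factor} gives $c\in k^\times$ such that $u=cL$ satisfies $u^*Ju=H$. It remains to show that $c\in F$.

Put $H'=cJc$. Since $H=L^*H'L$, and $T$ commutes with $H$, $L$ and $L^*$, it commutes with $H'$. By Lemma~\ref{lem:division} we have $h=BL$ with $B\in R_F$. As $h$ is central, $LBL=hL$, and so $h=LB$. Taking adjoints gives $h=B^*L^*$, whence $\ker L^*\subseteq V_+\oplus V_-$.

Now take a non-zero $a\in V_0$. The element $(H'L)(a)$ lies in $\ker L^*$ and is fixed by $T$, so it is zero. This means that $cL(a)\in V_0\subset F$. Since $a\notin W$, we have $L(a)\in F^\times$, and therefore $c\in F$.
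\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:finite}]
The curve $X_H$ is defined over $\F_q$ and has genus $g=q^{4m\delta+1}(q-1)/2$. There are at least $(\#E)^{m^2}=q^{2\delta m^2}$ subspaces $U\subset V_+$ of dimension $m$ over $E$. By Propositions~\ref{prop:similitude} and~\ref{prop:morphism}, they give distinct separable morphisms $X_H\to Y$ over $F$. As $\delta\to\infty$ we have $q^{2\delta m^2}=g^{m/2-o(1)}$.
\end{proof}

\section{Rational points on non-isotrivial curves}\label{sec:points}

We keep the notation of Section~\ref{sec:finite}, and put
\[
M=4m(2\delta+1),\qquad\Theta=T^{2\delta+1}=\varphi^M.
\]
We first construct many elements of $R_F$ satisfying two identities. We then translate these identities into the equations of a curve, and study its moduli and its rank.

\subsection{Conjugates of Frobenius}

\begin{lemma}\label{lem:transverse}
There are at least $(q^{2\delta}-2)^{m^2}$ $E$-subspaces $U\subset V_+$ with $V_+=U\oplus SU$.
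\end{lemma}
\begin{proof}
View $V_+$ as a module over $\F_{q^2}[\varphi^2]$. For every irreducible polynomial $G$ over $\F_{q^2}$, the kernel of $G(\varphi^2)$ has dimension at most $\deg G$ over $\F_{q^2}$. So this module is cyclic. If $a$ is a generator, then $a,\varphi^2(a),\dots,\varphi^{4m-2}(a)$ is an $E$-basis of $V_+$. The span $U_0$ of the first $m$ of these vectors satisfies $V_+=U_0\oplus SU_0$.

The map $S$ is $E$-linear, and $S^2$ is multiplication by the class $\theta\in E$ of $T$. For $\Lambda\in\End_E(U_0)$, the graph $U=\{b+S\Lambda b:b\in U_0\}$ has $SU=\{\theta\Lambda b+Sb:b\in U_0\}$. Thus $V_+=U\oplus SU$ if and only if
\[
\det(1-\theta\Lambda^2)=\det(1-\sqrt\theta\,\Lambda)\det(1+\sqrt\theta\,\Lambda)
\]
is non-zero. This is a non-zero polynomial in the $m^2$ entries of $\Lambda$, of degree at most $2$ in each. By induction on the number of variables, it is non-zero for at least $(\#E-2)^{m^2}$ values of $\Lambda$.
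\end{proof}

\begin{proposition}\label{prop:D}
There are at least $(q^{2\delta}-2)^{m^2}$ even elements $D\in R_F$, with no negative exponents, such that
\begin{equation}\label{eq:D}
D^*JD=h^2J\qquad\text{and}\qquad D^*J=\Theta^{-1}JD.
\end{equation}
\end{proposition}
\begin{proof}
Put $h_0=T^\delta h$, a central separable polynomial of width $8m\delta$. For each $U$ as in Lemma~\ref{lem:transverse}, choose $u$ as in Proposition~\ref{prop:similitude}. By Lemma~\ref{lem:division} there is an even separable polynomial $v\in R_F$ with $vu=h_0$, and $uv=h_0$ because $h_0$ is central. We define
\[
D=uSv.
\]

Cancelling $u$ from $u^*Ju=T^{-\delta}Jvu$, and then taking adjoints, we get
\[
u^*J=T^{-\delta}Jv\qquad\text{and}\qquad v^*J=T^{-\delta}Ju.
\]
Since $S$ commutes with $J$ and $S^*=S^{-1}=T^{-1}S$, it follows that
\[
D^*J=v^*S^{-1}u^*J=T^{-2\delta}JuS^{-1}v=\Theta^{-1}JD.
\]
Moreover $D^2=uSh_0Sv=Th_0^2=\Theta h^2$. This proves \eqref{eq:D}.

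It remains to show that $D$ determines $U$. Suppose that $U_1$ and $U_2$ give $u_1Sv_1=u_2Sv_2$, and put $W_i=\ker u_i$. Multiply on the left by $v_2$ and on the right by $u_1$, and cancel $h_0$. This shows that $A=v_2u_1$ commutes with $S$. So $\ker A$ is stable under $S$, and it contains $W_1$. As $S$ preserves the pairing, $V_+=U_1\oplus SU_1$ implies $V_-=U_1^\perp\oplus SU_1^\perp$. Hence
\[
\ker A\supseteq W_1+SW_1=\ker h_0.
\]
Both $A$ and $h_0$ are separable polynomials of width $8m\delta$, so $A=ah_0$ for some $a\in F^\times$. Multiplying on the left by $u_2$ gives $u_1=u_2a$. The identities $u_i^*Ju_i=hJ$ now give $aJa=J$, so $a^{q+1}=1$ and $a\in\F_{q^2}$. Therefore $W_1=a^{-1}W_2=W_2$, and intersecting with $V_+$ gives $U_1=U_2$.
\end{proof}

\subsection{The curves and their points}

Define elements of $\F_q[t]$ by
\[
\tau=t^{q^2},\qquad\rho=\tau-\tau^{q^M},\qquad s=J(\rho)=\rho^q+\rho^{1/q},\qquad f=f_{h^2J}(\tau).
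\]
Explicitly, $s=\sigma^q$ with
\[
\sigma=t+t^{q^2}-t^{q^M}-t^{q^{M+2}}.
\]
The degrees of $s$, $f$ and $\rho^{q+1}$ are $q^{M+3}$, $q^2(q^{8m\delta+1}+1)$ and $(q+1)q^{M+2}$. All three are at most $q^{M+4}$.

\begin{definition}
Let $C/\F_q(t)$ be the regular projective model of the affine curve
\begin{equation}\label{eq:C}
y^q-y=x^{q+1}-f,\qquad z^q-z=sx.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:genus}
The curve $C$ is smooth and geometrically integral, of genus $q^2(q-1)/2$.
\end{lemma}
\begin{proof}
Put $b=\sigma^{-(q+1)}$ and $w=y-bz^{q+1}$. Substituting $x=(z^q-z)/s$ identifies \eqref{eq:C} with the smooth plane curve
\begin{equation}\label{eq:plane}
w^q-w=-b^qz^{q^2+1}-b^qz^{2q}+(b^q+b)z^{q+1}-f.
\end{equation}
The right-hand side has degree $q^2+1$ in $z$, which is prime to $p$. So the curve is geometrically integral, and the place $z=\infty$ is totally ramified. The unique point $\infty\in C$ above it is therefore rational. A regular curve is smooth at its rational points, so $C$ is smooth. The genus is given by the formula recalled at the start of Section~\ref{sec:maps}.
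\end{proof}

\begin{proposition}\label{prop:points}
For each $D$ as in Proposition~\ref{prop:D}, the equations \eqref{eq:C} have a solution in $F[t]$ with $x=D(\tau)$. In particular, $\#C(F(t))\geq(q^{2\delta}-2)^{m^2}$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:classes}(a),(b) with $\tau$ in place of $t$, which does not change the ring $\calA$. Put $x=D(\tau)\in F[t]$. The first identity in \eqref{eq:D} gives $x^{q+1}\equiv f$.

Next, $s$ is the image of $\tau$ under $J(1-\Theta)$. So \eqref{eq:parts} gives $sx\equiv\tau\cdot B(\tau)$, where $B=(1-\Theta^{-1})JD$ is odd. By the second identity in \eqref{eq:D},
\[
B^*=D^*J(1-\Theta)=(\Theta^{-1}-1)JD=-B.
\]
Hence $sx\equiv0$. By Lemma~\ref{lem:classes}(c), both equations can be solved with $y,z\in F[t]$. Distinct elements $D$ give distinct polynomials $x$.
\end{proof}

\subsection{Non-isotriviality}

Put $K=k(t)$, and let $\Omega$ be a separable closure of $K$. We use that the scheme of isomorphisms between two smooth projective curves of genus at least $2$ is finite and unramified \cite[Theorem~1.11]{DM69}.

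\begin{proposition}\label{prop:moduli}
The curve $C_\Omega$ has no model over $\Omega^p$. In particular, $C$ is non-isotrivial, and $C_K$ is not defined over $K^p$.
\end{proposition}
\begin{proof}
Put $\Omega_0=\Omega^p$, a separably closed field, and suppose that $C_\Omega=C_0\otimes_{\Omega_0}\Omega$. Then every automorphism of $C_\Omega$ is defined over $\Omega_0$. We use three of them: the translations $y\mapsto y+1$ and $z\mapsto z+1$ of \eqref{eq:C}, and
\[
\alpha\colon(x,y,z)\mapsto\bigl(ax,\ a^2(y+\eta)-\eta,\ az\bigr),
\]
where $a\in\F_q\smallsetminus\{0,1\}$ and $\eta\in\Omega$ satisfies $\wp(\eta)=f$.

The automorphism $\alpha$ is non-trivial of order prime to $p$, so its fixed scheme on $C_0$ is finite \'etale. It fixes $\infty$, so $\infty$ is defined over $\Omega_0$, and so are the Riemann--Roch spaces $\calL(n\infty)$. In the model \eqref{eq:plane}, the monomials $z^iw^j$ with $0\leq j<q$ form a basis of the coordinate ring, and they have distinct pole orders $qi+(q^2+1)j$. Hence $\calL(q\infty)$ has basis $1,z$, and $\calL((q^2+1)\infty)$ has basis $1,z,\dots,z^q,w$.

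It follows that $\Omega_0(C_0)$ contains a function $cz+c'$ with $c\neq0$. Applying $z\mapsto z+1$ shows that $c\in\Omega_0$, and applying $\alpha$ then shows that $z\in\Omega_0(C_0)$. Similarly, $\Omega_0(C_0)$ contains a function $w_0=cw+G(z)$, with a new constant $c\neq0$ and $\deg G\leq q$. Applying $y\mapsto y+1$ shows that $c\in\Omega_0$, so we may take $c=1$.

Now $\wp(w_0)$ lies in $\Omega[z]\cap\Omega_0(C_0)=\Omega_0[z]$. It is the sum of $\wp(G(z))$ and the right-hand side of \eqref{eq:plane}, and $\wp(G(z))$ involves neither $z^{q^2+1}$ nor $z^{q+1}$. So $b^q$ and $b^q+b$ lie in $\Omega_0$, and $b$ is a $p$th power in $\Omega$. This is impossible, since $\mathrm{d}b/\mathrm{d}t=-\sigma^{-q-2}\neq0$.

Finally, if $C$ were isotrivial, an isomorphism with a curve over $k$ would already be defined over $\Omega$. As $k\subset\Omega_0$, this has been excluded.
\end{proof}

\subsection{The Mordell--Weil rank}\label{ss:rank}

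By the rank of an abelian group we mean the dimension of its tensor product with $\Q$.

\begin{proposition}\label{prop:rank}
We have $\rk\Jac(C)(K)\leq2q^{M+8}$.
\end{proposition}
\begin{proof}
The group $\Gamma=\F_q^2$ acts on $C$ by translating $(y,z)$, and the quotient is the $x$-line. For a subgroup $\Gamma'$, let $\Sigma_{\Gamma'}\in\Z[\Gamma]$ be the sum of its elements. Summing over the $q+1$ lines $\ell\subset\F_q^2$ gives $\sum_\ell\Sigma_\ell=q+\Sigma_\Gamma$. On $\Jac(C)$, the endomorphism $\Sigma_\ell$ factors through $\Jac(C/\ell)$, and $\Sigma_\Gamma$ is zero. So the kernel of $\Jac(C)\to\prod_\ell\Jac(C/\ell)$ is killed by $q$.

One quotient $C/\ell$ is the $z$-line. The others are the curves $C_\lambda$, for $\lambda\in\F_q$, whose function fields are generated by $x$ and $y+\lambda z$. In the coordinates
\[
x'=x+\lambda\rho,\qquad y'=y+\lambda z+\lambda\rho^{1/q}x,
\]
the curve $C_\lambda$ has equation
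\[
\wp(y')=(x')^{q+1}-f-\lambda^2\rho^{q+1}.
\]
So it becomes isomorphic to $Y$ over $K(\eta_\lambda)$, where $\wp(\eta_\lambda)=f+\lambda^2\rho^{q+1}$.

Let $X_\lambda/k$ be the curve with function field $K(\eta_\lambda)$. Either $\eta_\lambda$ is constant and $X_\lambda$ is rational, or this field is generated by two functions $t$ and $\eta_\lambda$ of degrees at most $q$ and $q^{M+4}$. By Riemann's inequality \cite[Corollary~3.11.4]{Sti09}, the genus of $X_\lambda$ is at most $q^{M+5}$. As $\Jac(Y)(k)$ is torsion, we obtain
\[
\rk\Jac(C_\lambda)(K)\leq\rk\Hom\bigl(\Jac(X_\lambda),\Jac(Y)\bigr)\leq4\cdot q^{M+5}\cdot\frac{q(q-1)}2\leq2q^{M+7}.
\]
Summing over $\lambda$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:points} and Corollary~\ref{icor:rank}]
We have $d=2q^{M+8}$, so the theorem follows from Lemma~\ref{lem:genus} and Propositions~\ref{prop:points}, \ref{prop:moduli} and~\ref{prop:rank}.

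For the corollary, first take $\delta=3$. Then $C$ has at least $q^{5m^2}$ points over $k(t)$, while $\log_qd\leq28m+9$. Since $28^2<5\cdot160$, we have $q^{5m^2}\geq d^{(\log_qd)/160}$ for all large $m$. If instead $m$ is fixed and $\delta\to\infty$, then $(q^{2\delta}-2)^{m^2}=d^{m/4-o(1)}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The first case}

For $n=1$, Theorem~\ref{ithm:maps} can be checked by hand. Put $x=c(t^{q^2}-\alpha t)$ with $c^{q+1}=-\alpha^{-1}$. Expanding the product $x\cdot x^q$ gives
\[
x^{q+1}\equiv t^{q^3+1}+\bigl(-\alpha^{-1/q^2}+\alpha^{(q-1)/q}-\alpha^q\bigr)t^{q+1}.
\]
The coefficient of $t^{q+1}$ vanishes exactly when
\[
\alpha^{q^3+1}-\alpha^{q^2-q+1}+1=0.
\]
The derivative of this polynomial at a root $\alpha$ is $-\alpha^{-1}$, so there are $q^3+1$ distinct roots. They give the $q^3+1$ morphisms $X_1\to Y$ of the theorem, each of degree $q^2$.

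\subsection{Fermat curves and a curve of genus two}

Over $k$, the curve $Y$ is isomorphic to the Fermat curve of degree $q+1$. So Theorem~\ref{ithm:maps} applies to every Fermat curve of degree at least $4$ dividing $q+1$, and in particular to the Fermat quartic whenever $p\equiv3\pmod4$. For $q=3$ and $n=10$, we get a curve of genus $3^{21}$ with more than $3^{120}$ separable morphisms to the Fermat quartic.

In characteristic $2$, take $q=4$ and $w=y^2+y$. Then $Y$ is a separable double cover of the genus $2$ curve $w^2+w=x^5$, so the theorem applies to this curve too.

\subsection{A hyperelliptic target}\label{ss:hyperelliptic}

Let $q\geq5$ be odd, and let $Z\colon y^q-y=x^2$, of genus $(q-1)/2$. For this target the constant $1/4$ can be improved. Take $H=\varphi^n+\varphi^{-n}$ with $n\geq1$. By Lemma~\ref{lem:pairing}, $\ker H$ is a symplectic space of dimension $2n$ over $\F_q$, so it has $\prod_{i=1}^n(q^i+1)$ Lagrangian subspaces $W$. For each of them, the element $H'$ of Proposition~\ref{prop:factor} is a constant. Rescaling $L_W$ gives a separable polynomial $u$ with kernel $W$ and $2u^*u=H$. Then
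\[
u(t)^2\equiv\tfrac12t\cdot H(t)\equiv t^{q^n+1}.
\]
The proof of Proposition~\ref{prop:morphism} now gives $\prod_{i=1}^n(q^i+1)$ distinct Galois morphisms to $Z$ from the curve $y^q-y=t^{q^n+1}$, of genus $q^n(q-1)/2$. For $q=p$ these are the quotients considered in \cite{GV92,BHM+16}. Passing to double covers as in \S\ref{ss:count}, we find
\[
N_Z(g)\geq g^{(1/2-o(1))\log_qg}.
\]

\end{document}
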